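\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\vis}{\mathrm{Vis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{A short solution to the visibility problem in the plane}
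\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orponen and Rutar determined how large the visible parts of a compact planar set can be in typical directions. We give short new proofs of both halves of their theorem.

The first half states that the visible parts have Hausdorff dimension at most $2-\alpha/2$ in $\cH^{\alpha}$ almost every direction. We derive it from Frostman's lemma and elementary Fourier analysis, without any incidence theorem. The second half is a compact set whose bi-visible parts have dimension at least $3/2$ in every direction. We obtain one by deleting an explicit sequence of open sets from a square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Visible parts and the main theorem}
Our terminology follows \cite{OR}.

\begin{notation}
Given $z\in\R^2$ and a slope $\sigma\in[-1,1]$, put
\[
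\ell_{z,\sigma}\coloneqq\{z+(t,\sigma t):t\in\R\}
\quad\text{and}\quad
\ell^+_{z,\sigma}\coloneqq\{z+(t,\sigma t):t\geq0\}.
\]
The lines $\ell_{z,\sigma}$ are the fibres of the projection $\pi_\sigma(x,y)\coloneqq y-\sigma x$.
\end{notation}

\begin{definition}[Visible and bi-visible parts]
A point $z$ of a compact set $K\subset\R^2$ belongs to the \emph{visible part} $\vis_\sigma(K)$ if $K\cap\ell^+_{z,\sigma}=\{z\}$. It belongs to the \emph{bi-visible part} $\vis^2_\sigma(K)\subset\vis_\sigma(K)$ if $K\cap\ell_{z,\sigma}=\{z\}$.
\end{definition}

How large can $\Hd\vis_\sigma(K)$ be for typical $\sigma$? The question goes back to J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO}, who obtained the bound $1$ for several classes of sets, including quasi-circles. The same bound was long expected for all compact sets, see \cite[Problem 11]{Ma04}. Orponen \cite{O23} proved the general bound $1.99$, and D\k{a}browski \cite{Da} improved it to $11/6$. In 2026, Orponen and Rutar \cite{OR} showed that the answer is $3/2$.

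\begin{itheorem}[Orponen--Rutar]\label{main}
\leavevmode
\begin{enumerate}
\item If $K\subset\R^2$ is compact and $\alpha\in[0,1]$, then
\[
\Hd\vis^2_\sigma(K)\leq\Hd\vis_\sigma(K)\leq2-\tfrac{\alpha}{2}
\quad\text{for $\cH^\alpha$-a.e.\ }\sigma\in[-1,1].
\]
\item There is a compact set $K\subset\R^2$ with
\[
\Hd\vis_\sigma(K)\geq\Hd\vis^2_\sigma(K)\geq\tfrac32
\quad\text{for every }\sigma\in[-1,1].
\]
\end{enumerate}
\end{itheorem}

Part (2) also appears in Orponen's preprint \cite{O26}. Since then, He, Jian and Liang \cite{HJL} have deduced from the planar theorem the bound $d-\tfrac12$ in $\R^d$, and Li and Taylor \cite{LT} have improved the estimates for Ahlfors regular sets. We know of no proof of Theorem \ref{main} other than the original one.

That proof is long. For part (1), it extends the incidence theorem of Cohen, Pohoata and Zakharov \cite{CPZ} from lines to rays, relying on their analysis of branching functions in phase space, and then removes a $\delta^{\varepsilon}$-loss. For part (2), it dualises a rotated grid and feeds the result into three nested inductions over intervals of slopes.

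The purpose of this paper is to prove Theorem \ref{main} directly. Beyond the Fourier transform of a Gaussian, we quote only Frostman's lemma and the mass distribution principle. Remark \ref{r:circle} covers the version with directions in $S^1$. We do not reprove the ray incidence theorems of \cite{OR}, since we do not need them.

\subsection{Smoothed incidences and dominating measures}
Part (1) rests on one proposition, which we now prepare to state.

\begin{definition}[Frostman measures]
A measure $\mu$ is an \emph{$s$-Frostman measure on $E$} if $\mu(\R^2\setminus E)=0$ and $\mu(B(z,r))\leq r^s$ for all $z\in\R^2$ and $r>0$. The zero measure is allowed.
\end{definition}

\begin{definition}[Smoothed incidences]
Let $\varphi(u)\coloneqq e^{-\pi u^2}$ and $\varphi_r(u)\coloneqq r^{-1}\varphi(u/r)$. For measures $\mu,\lambda$ on $\R^2$ and $r>0$, set
\begin{align*}
\cI^\sigma_r(\mu,\lambda)&\coloneqq\iint\varphi_r(\pi_\sigma(z-w))\,d\mu(z)\,d\lambda(w),\\
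\cJ^\sigma_r(\mu,\lambda)&\coloneqq\cI^\sigma_r(\mu,\lambda)-\cI^\sigma_{2r}(\mu,\lambda).
\end{align*}
We write $\cI^\sigma_r(\mu)\coloneqq\cI^\sigma_r(\mu,\mu)$ and $\cJ^\sigma_r(\lambda)\coloneqq\cJ^\sigma_r(\lambda,\lambda)$.
\end{definition}

For $\Delta\in2^{-\N}$, let $\cD_\Delta$ be the partition of $[0,1)^2$ into half-open dyadic squares of side $\Delta$. Let $\cS_\Delta$ be the family of strips $[a,b)\times\R$, where $[a,b)\subset[0,1)$ is a dyadic interval of length at least $\Delta$. No point lies in more than $L(\Delta)\coloneqq\log_2(2/\Delta)$ of these strips.

\begin{proposition}[Dominating measures]\label{p:dom}
Let $K\subset[0,1)^2$ be compact, let $\alpha\in(0,1]$, and let $s=2-\tfrac{\alpha}{2}+2\eta$ with $0<\eta<\alpha/4$. There are measures $\lambda_\Delta$ on $K$, indexed by $\Delta\in2^{-\N}$, with the following properties.
\begin{enumerate}
\item[(a)] If $\mu$ is any $s$-Frostman measure on $K$, then $\mu(Q)\leq2\lambda_\Delta(Q)$ for all $Q\in\cD_\Delta$.
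\item[(b)] For $\cH^\alpha$-a.e.\ $\sigma\in[-1,1]$ there is $\Delta_0>0$ such that
\begin{equation}\label{e:good}
\sum_{S\in\cS_\Delta}\cJ^\sigma_r(\lambda_\Delta|_S)\leq(r/\Delta)^{\alpha/2}r^\eta
\end{equation}
for all $r,\Delta\in2^{-\N}$ with $r\leq\Delta\leq\Delta_0$.
\end{enumerate}
\end{proposition}

Here is an informal account of its use. The measures $\lambda_\Delta$ do not depend on $\sigma$. We may therefore fix a typical slope first, and only then choose a Frostman measure $\mu$ on $\vis_\sigma(K)$. Rays from the visible part miss the rest of $K$, so the $\Delta$-incidences between $\mu$ and $\lambda_\Delta$ come from high frequencies alone. At a well chosen scale this leads to
\[
\cI^\sigma_\Delta(\mu)\overset{\text{(a)}}{\lesssim}\cI^\sigma_{2\Delta}(\mu,\lambda_\Delta)\overset{\text{(b)}}{\leq}o(1)\cdot\cI^\sigma_\Delta(\mu)^{1/2},
\]
which is impossible because $\cI^\sigma_\Delta(\mu)$ is bounded away from zero. The same quantity stands at both ends, so we never need to know how concentrated the projection of $\mu$ is. This is why the sharp exponent appears without a structural analysis of $\mu$.

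\begin{remark}[Relation to earlier work]
The closest precedent for our upper bound is the method of \cite{O23,Da}. Those papers compare slices with thickened slices through the Sobolev regularity of projections, and they use a Frostman measure which is large on every dyadic square \cite[Lemma A.1]{O23}. Our $\lambda_\Delta$ is a single-scale relative of that measure. Telescoping a smoothed incidence count over scales is the high-low method, see \cite{GSW,CPZ,OR}. Lemma \ref{l:proj} is a single-scale form of Falconer's exceptional set estimate \cite{Fa82}, which we prove with the elementary Sobolev inequality familiar from Gallagher's treatment of the large sieve \cite{Ga}. The new step is the self-bounding inequality displayed above, together with the choice of scale that makes it valid.

For the lower bound, we take from \cite{OR,O26} the idea of a building block in which many lines of every slope avoid a $\tfrac32$-dimensional set concentrated near vertical lines. The mechanism behind it is that lattices have small projections in rational directions, which goes back at least to Kaufman and Mattila \cite{KM}. We make two changes. Our block is verified by a single identity, \eqref{e:identity}. We also separate points of the plane from each other, rather than intervals of slopes, and this removes the nested inductions.
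\end{remark}

\subsection{Outline of the paper}
Section \ref{s:upper} deduces Theorem \ref{main}(1) from Proposition \ref{p:dom}, and Section \ref{s:dom} proves the proposition. Section \ref{s:lower} proves Theorem \ref{main}(2) and can be read on its own.

\subsection*{Notation}
Throughout, $0\in\N$, and $B(z,r)$ is a closed disc. Measures are finite, non-negative and Borel, with bounded support. The total mass of $\mu$ is $\|\mu\|$, and $\hat\mu(\xi)=\int e^{-2\pi iz\cdot\xi}\,d\mu(z)$. Sums over $r\leq\Delta$ run over $r\in2^{-\N}$. The constants implicit in $\lesssim$ may depend on $\alpha$ and $\eta$, but on nothing else.

We use the following two textbook facts.
\begin{itemize}
\item \emph{Frostman's lemma} \cite[Theorem 8.8]{Ma95}: if $E\subset\R^2$ is Borel and $\cH^s(E)>0$, then there is a non-zero $s$-Frostman measure on $E$.
\item \emph{The mass distribution principle} \cite[Chapter 4]{FaBook}: if $\mu(E)>0$ and $\mu(B(z,r))\leq Cr^t$ for all $z$ and all sufficiently small $r$, then $\Hd E\geq t$.
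\end{itemize}

\section{Reduction of the upper bound to dominating measures}\label{s:upper}

\subsection{A high-low inequality}
Put $\psi(u)\coloneqq\varphi(u)-\varphi(2u)$, so that $0\leq\psi\leq\varphi$. Since $\varphi_r(u)=\int\varphi(rt)e^{-2\pi iut}\,dt$, Fubini's theorem gives
\begin{equation}\label{e:fourier}
\begin{aligned}
\cI^\sigma_r(\mu,\lambda)&=\int_\R\varphi(rt)\,\hat\mu(-\sigma t,t)\,\overline{\hat\lambda(-\sigma t,t)}\,dt,\\
\cJ^\sigma_r(\mu,\lambda)&=\int_\R\psi(rt)\,\hat\mu(-\sigma t,t)\,\overline{\hat\lambda(-\sigma t,t)}\,dt.
\end{aligned}
\end{equation}
In particular $\cJ^\sigma_r(\lambda)\geq0$, and $\cI^\sigma_r(\mu)$ is non-increasing in $r$. By Cauchy--Schwarz,
\begin{equation}\label{e:CS}
|\cJ^\sigma_r(\mu,\lambda)|\leq\cI^\sigma_r(\mu)^{1/2}\cJ^\sigma_r(\lambda)^{1/2}.
\end{equation}

\begin{lemma}\label{l:highlow}
Let $\lambda$ be a measure on a compact set $F\subset\R^2$. Let $\mu$ be a measure such that $\pi_\sigma(z)\notin\pi_\sigma(F)$ for $\mu$-a.e.\ $z$. Then
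\[
\cI^\sigma_{2\Delta}(\mu,\lambda)\leq\sum_{r\leq\Delta}\cI^\sigma_r(\mu)^{1/2}\cJ^\sigma_r(\lambda)^{1/2},\qquad\Delta\in2^{-\N}.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\mu_\varepsilon$ be the restriction of $\mu$ to $\{z:\dist(\pi_\sigma(z),\pi_\sigma(F))\geq\varepsilon\}$. Then $0\leq\cI^\sigma_r(\mu_\varepsilon,\lambda)\leq\varphi_r(\varepsilon)\|\mu\|\|\lambda\|\to0$ as $r\to0$. Telescoping and applying \eqref{e:CS}, we get
\[
\cI^\sigma_{2\Delta}(\mu_\varepsilon,\lambda)=-\sum_{r\leq\Delta}\cJ^\sigma_r(\mu_\varepsilon,\lambda)\leq\sum_{r\leq\Delta}\cI^\sigma_r(\mu_\varepsilon)^{1/2}\cJ^\sigma_r(\lambda)^{1/2}.
\]
Since $\varphi_r$ is positive, $\cI^\sigma_r(\mu_\varepsilon)\leq\cI^\sigma_r(\mu)$. Since $\pi_\sigma(F)$ is closed, $\mu_\varepsilon$ increases to $\mu$ as $\varepsilon\searrow0$. The lemma follows by monotone convergence.
\end{proof}

\subsection{From dominating measures to visible parts}

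\begin{proof}[Proof of Theorem \ref{main}(1) assuming Proposition \ref{p:dom}]
There is nothing to prove for $\alpha=0$, so let $\alpha\in(0,1]$. After a dilation and a translation, $K\subset[0,1)^2$. Let $s$, $\eta$ and $\lambda_\Delta$ be as in Proposition \ref{p:dom}, and fix a slope $\sigma$ satisfying (b). We show that $\cH^s(\vis_\sigma(K))=0$. Letting $\eta\to0$ along a sequence then proves the theorem. We drop $\sigma$ from the symbols $\cI$ and $\cJ$.

Suppose that $\cH^s(\vis_\sigma(K))>0$. The set $\vis_\sigma(K)$ is Borel, because its complement in $K$ is the union over $n\geq1$ of the compact sets
\[
\{z\in K:z+(t,\sigma t)\in K\text{ for some }t\geq1/n\}.
\]
So there is a non-zero $s$-Frostman measure $\mu$ on $\vis_\sigma(K)$. Note that $\|\mu\|\leq1$ and
\begin{equation}\label{e:below}
\cI_r(\mu)\geq\cI_1(\mu)>0,\qquad0<r\leq1.
\end{equation}

\smallskip
\noindent\emph{Step 1: choice of scale.}
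Let $S\in\cS_r$ have width $d$. If $I$ is an interval of length $r$, then $S\cap\pi_\sigma^{-1}(I)$ is covered by $\lesssim d/r$ discs of radius $r$, and so has $\mu$-measure $\lesssim dr^{s-1}$. Summing over such intervals against the Gaussian weight gives
\begin{equation}\label{e:strip}
\cI_r(\mu|_S)\lesssim dr^{s-2}\mu(S).
\end{equation}
The case $d=1$ shows that $r^{\alpha/2}\cI_r(\mu)\lesssim r^{2\eta}\to0$ as $r\to0$. Hence, for every $\Delta_1>0$, the function $r^{\alpha/2}\cI_r(\mu)$ attains its maximum over $2^{-\N}\cap(0,\Delta_1]$. Taking the maximisers, we find arbitrarily small $\Delta\in2^{-\N}$ such that
\begin{equation}\label{e:record}
\cI_r(\mu)\leq(\Delta/r)^{\alpha/2}\cI_\Delta(\mu),\qquad r\in2^{-\N}\cap(0,\Delta].
\end{equation}
Fix such a scale with $\Delta\leq\min\{\Delta_0,\tfrac12\}$.

\smallskip
\noindent\emph{Step 2: ordering pairs from left to right.}
For $S\in\cS_{2\Delta}$, let $S^-,S^+\in\cS_\Delta$ be its left and right halves. Two points of $[0,1)^2$ either lie in a common dyadic strip of width $\Delta$, or lie in opposite halves of exactly one $S\in\cS_{2\Delta}$. By \eqref{e:strip}, pairs of the first kind contribute $\lesssim\Delta^{s-1}$ to $\cI_\Delta(\mu)$. As $\varphi$ is even, it follows that
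\begin{equation}\label{e:split}
\cI_\Delta(\mu)\lesssim\Delta^{s-1}+\sum_{S\in\cS_{2\Delta}}\cI_\Delta(\mu|_{S^-},\mu|_{S^+}).
\end{equation}

\smallskip
\noindent\emph{Step 3: domination and visibility.}
If $|u-v|\leq2$, then $v^2/4\leq u^2+2$, so $\varphi(u)\lesssim\varphi(v/2)$. On a square $Q\in\cD_\Delta$, the map $\pi_\sigma$ varies by at most $2\Delta$. Therefore
\[
\sup_{w\in Q}\varphi_\Delta(\pi_\sigma(z-w))\lesssim\inf_{w\in Q}\varphi_{2\Delta}(\pi_\sigma(z-w)),\qquad z\in\R^2.
\]
Multiply this by the inequality $\mu(Q)\leq2\lambda_\Delta(Q)$ from (a), sum over $Q\subset S^+$, and integrate in $z$. The result is
\[
\cI_\Delta(\mu|_{S^-},\mu|_{S^+})\lesssim\cI_{2\Delta}(\mu|_{S^-},\lambda_\Delta|_{S^+}).
\]
Now let $F\coloneqq K\cap\overline{S^+}$ and $z\in\vis_\sigma(K)\cap S^-$. Every point of $F$ lies strictly to the right of $z$. By visibility, none of them lies on $\ell_{z,\sigma}$, which means that $\pi_\sigma(z)\notin\pi_\sigma(F)$. So Lemma \ref{l:highlow} applies, and
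\begin{equation}\label{e:oneStrip}
\cI_\Delta(\mu|_{S^-},\mu|_{S^+})\lesssim\sum_{r\leq\Delta}\cI_r(\mu|_{S^-})^{1/2}\cJ_r(\lambda_\Delta|_{S^+})^{1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 4: summation.}
The kernel $\varphi_r$ is positive, and the strips $S^-$ overlap at most $L(\Delta)$ times. Thus \eqref{e:record} and \eqref{e:good} give, respectively,
\begin{align*}
\sum_{S\in\cS_{2\Delta}}\cI_r(\mu|_{S^-})&\leq L(\Delta)\cI_r(\mu)\leq L(\Delta)(\Delta/r)^{\alpha/2}\cI_\Delta(\mu),\\
\sum_{S\in\cS_{2\Delta}}\cJ_r(\lambda_\Delta|_{S^+})&\leq(r/\Delta)^{\alpha/2}r^\eta.
\end{align*}
Insert \eqref{e:oneStrip} into \eqref{e:split} and apply Cauchy--Schwarz in $S$. The powers of $r/\Delta$ cancel, leaving
\[
\cI_\Delta(\mu)\lesssim\Delta^{s-1}+\bigl(L(\Delta)\cI_\Delta(\mu)\bigr)^{1/2}\sum_{r\leq\Delta}r^{\eta/2}
\lesssim\Delta^{s-1}+\bigl(\Delta^\eta L(\Delta)\cI_\Delta(\mu)\bigr)^{1/2}.
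\]
As $\cI_\Delta(\mu)$ is finite, we conclude that $\cI_\Delta(\mu)\lesssim\Delta^{s-1}+\Delta^\eta L(\Delta)$. Since $s>1$ and $\Delta$ can be taken arbitrarily small, this contradicts \eqref{e:below}.
\end{proof}

\section{Existence of dominating measures}\label{s:dom}

\subsection{A projection estimate at one scale}
For $r\in2^{-\N}$, let $\Theta_r$ be the family of intervals $[kr,(k+1)r]\subset[-1,1]$ with $k\in\Z$.

\begin{lemma}\label{l:proj}
Let $r\in2^{-\N}$, and let $\lambda$ be a measure on $[0,1]^2$ with $\lambda(B(z,r))\leq M$ for all $z\in\R^2$. Then
\[
\sum_{\theta\in\Theta_r}\sup_{\sigma\in\theta}\cJ^\sigma_r(\lambda)\lesssim r^{-2}M\|\lambda\|.
\]
\end{lemma}

\begin{proof}
A $C^1$ function $g$ satisfies $|g(\sigma)|\leq|g(\sigma')|+\int_\theta|g'|$ for all $\sigma,\sigma'\in\theta$. Squaring and averaging over $\sigma'$, we obtain
\[
\sup_\theta|g|^2\leq\frac2r\int_\theta|g|^2+2r\int_\theta|g'|^2,\qquad\theta\in\Theta_r.
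\]
Apply this to $g(\sigma)=\hat\lambda(-\sigma t,t)$. Here $g'(\sigma)=2\pi it\,\hat\nu(-\sigma t,t)$, where $d\nu(x,y)\coloneqq x\,d\lambda(x,y)$ satisfies $0\leq\nu\leq\lambda$. With $G\coloneqq|\hat\lambda|^2+|\hat\nu|^2$, formula \eqref{e:fourier} then gives
\[
\sum_{\theta\in\Theta_r}\sup_{\sigma\in\theta}\cJ^\sigma_r(\lambda)\lesssim\int_\R\int_{-1}^1\psi(rt)\Bigl(\frac1{|rt|}+|rt|\Bigr)G(-\sigma t,t)\,|t|\,d\sigma\,dt.
\]
Since $\psi(u)\lesssim\min\{1,u^2\}\varphi(u)$, we have $\psi(u)(|u|^{-1}+|u|)\lesssim e^{-\pi u^2/2}$. Substitute $\xi=(-\sigma t,t)$, for which $d\xi=|t|\,d\sigma\,dt$ and $|\xi|^2\leq2t^2$. The last integral is then at most a constant times
\[
\int_{\R^2}e^{-\pi r^2|\xi|^2/4}G(\xi)\,d\xi=\frac4{r^2}\sum_{m\in\{\lambda,\nu\}}\iint e^{-4\pi|z-w|^2/r^2}\,dm(z)\,dm(w),
\]
where the sum has one term for $\lambda$ and one for $\nu$. Tiling the plane by squares of side $r$ shows that each inner integral is $\lesssim M$, and the lemma follows.
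\end{proof}

\subsection{Proof of Proposition \ref{p:dom}}
Let $Q\in\cD_\Delta$. Every $s$-Frostman measure on $K\cap Q$ has mass at most $\Delta^s$. Choose one, $\lambda_Q$, whose mass is at least half the supremum of these masses, and set
\[
\lambda_\Delta\coloneqq\sum_{Q\in\cD_\Delta}\lambda_Q.
\]
If $\mu$ is an $s$-Frostman measure on $K$, then $\mu|_Q$ is one on $K\cap Q$. This proves (a). We also have
\[
\|\lambda_\Delta\|\leq\Delta^{s-2}\qquad\text{and}\qquad\lambda_\Delta(B(z,r))\leq9r^s\quad\text{for }r\leq\Delta,
\]
since a disc of radius at most $\Delta$ meets at most nine squares of $\cD_\Delta$.

For $r\leq\Delta$, let $H_{r,\Delta}(\sigma)$ denote the left hand side of \eqref{e:good}. Applying Lemma \ref{l:proj} to each $\lambda_\Delta|_S$ yields
\[
\sum_{\theta\in\Theta_r}\sup_\theta H_{r,\Delta}\lesssim r^{s-2}\sum_{S\in\cS_\Delta}\lambda_\Delta(S)\leq(r\Delta)^{s-2}L(\Delta)=(r\Delta)^{-\alpha/2+2\eta}L(\Delta).
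\]
Call $\theta\in\Theta_r$ \emph{bad} if $\sup_\theta H_{r,\Delta}>(r/\Delta)^{\alpha/2}r^\eta$ for some $\Delta\in2^{-\N}\cap[r,1]$. By Chebyshev's inequality, the number of bad intervals in $\Theta_r$ is
\[
\lesssim r^{-\alpha+\eta}\sum_{\Delta\in2^{-\N}}\Delta^{2\eta}L(\Delta)\lesssim r^{-\alpha+\eta}.
\]
Hence the sum of $(\operatorname{diam}\theta)^\alpha$ over the bad intervals of all lengths is finite. The slopes lying in infinitely many bad intervals therefore form an $\cH^\alpha$-null set. Every other slope satisfies (b). \qed

\section{Construction for the lower bound}\label{s:lower}

The construction takes place in the square $Q_0\coloneqq[12,13]^2$. For $r\in2^{-\N}$, an \emph{$r$-square} in this section is a closed dyadic square of side $r$ contained in $Q_0$.

\subsection{The building block}
Let $N\in2^{\N}$ and $\delta\coloneqq N^{-2}$. Define
\[
h_{i,j}(x,y)\coloneqq y-\frac{ix}{N^2}-\frac jN,\qquad i,j\in\Z,\ |i|\leq N^2,
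\]
and consider the open set
\[
U_N\coloneqq\bigcup_{i,j}\{z\in\R^2:|h_{i,j}(z)|<4\delta\}.
\]
Each $h_{i,j}$ varies by at most $2\delta$ on a $\delta$-square. We show that both $U_N$ and its complement contain sets of the following kind.

\begin{definition}[Comb]
Let $R$ be a $\Delta$-square. A family $\cP$ of $\delta$-squares contained in $R$ is an \emph{$N$-comb in $R$} if $|\cP|\geq10^{-4}\Delta^2N^3$, and there is a collection of parallel lines, at mutual distances at least $1/(2N)$, whose union meets every square of $\cP$.
\end{definition}

\begin{proposition}[Building block]\label{p:block}
Let $R$ be a $\Delta$-square with $\Delta N\geq2^{10}$.
\begin{enumerate}
\item[(i)] For each $\sigma\in[-1,1]$ there is an $N$-comb $\cP_\sigma(R)$ in $R$ such that $\ell_{z,\sigma}\cap Q_0\subset U_N$ for all $z\in\cup\cP_\sigma(R)$.
\item[(ii)] There is an $N$-comb $\cP_*(R)$ in $R$ whose squares are disjoint from $U_N$.
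\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $i$ with $|i|\leq N^2$ and $|\sigma-i\delta|\leq\delta$. Let $\cP_\sigma(R)$ consist of the $\delta$-squares in $R$ which meet one of the lines $\{h_{i,j}=0\}$, $j\in\Z$. These lines are parallel, with slope in $[-1,1]$ and vertical spacing $1/N$. They meet at least $\Delta N$ squares in each of the $\Delta N^2$ columns of $R$, so $\cP_\sigma(R)$ is an $N$-comb.

If $z\in\cup\cP_\sigma(R)$, then $|h_{i,j}(z)|\leq2\delta$ for some $j$. A point $w=z+(t,\sigma t)\in Q_0$ has $|t|\leq1$. Hence $|h_{i,j}(w)|\leq2\delta+|\sigma-i\delta|<4\delta$, and $w\in U_N$.

(ii) For integers $k\geq1$ and $m$, put
\[
w_{k,m}\coloneqq\Bigl(\frac Nk,\frac{m+1/2}{kN}\Bigr).
\]
Let $\cP_*(R)$ consist of the $\delta$-squares in $R$ which contain one of these points. For all $i,j$,
\begin{equation}\label{e:identity}
h_{i,j}(w_{k,m})=\frac{m+1/2-i-jk}{kN}.
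\end{equation}
If $w_{k,m}\in Q_0$, then $1/(kN)=(N/k)\delta\in[12\delta,13\delta]$, and so $|h_{i,j}(w_{k,m})|\geq6\delta$. Thus $|h_{i,j}|\geq4\delta$ on every square of $\cP_*(R)$, which says that these squares miss $U_N$.

It remains to count. Write $R=[a,a+\Delta]\times[b,b+\Delta]$. The line $\{x=N/k\}$ meets $R$ exactly when $k\in[N/(a+\Delta),N/a]$. This interval has length at least $\Delta N/169$, so it contains at least $\Delta N/400$ integers. For distinct $k,k'$ among them,
\[
|N/k-N/k'|\geq N/(kk')\geq144/N.
\]
On each of these lines the points $w_{k,m}$ have spacing between $12\delta$ and $13\delta$, so at least $\Delta N^2/20$ of them lie in $R$. No $\delta$-square contains two of the points. Hence $|\cP_*(R)|\geq\Delta^2N^3/8000$, and $\cP_*(R)$ is an $N$-comb.
\end{proof}

\subsection{Iterated combs are large}
Set $N_0\coloneqq1$, and let $N_n\coloneqq2^{10}N_{n-1}^{2n}$ for $n\geq1$. Write $\delta_n\coloneqq N_n^{-2}$. Then
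\begin{equation}\label{e:scales}
\delta_{n-1}N_n\geq2^{10}\quad\text{and}\quad\delta_n^{1/2}=N_n^{-1}\leq\delta_{n-1}^n,\qquad n\geq1.
\end{equation}

\begin{lemma}\label{l:cantor}
Let $\cE_0\coloneqq\{Q_0\}$. For $n\geq1$, let $\cE_n$ be obtained by replacing each $R\in\cE_{n-1}$ with an arbitrary $N_n$-comb in $R$. Then $E\coloneqq\bigcap_n(\cup\cE_n)$ satisfies $\Hd E\geq\tfrac32$.
\end{lemma}

\begin{proof}
Choose random squares $Q_0=p_0\supset p_1\supset\cdots$, with $p_n$ uniformly distributed in the comb which replaces $p_{n-1}$. Let $\mu$ be the law of their common point, a probability measure on $E$. By the size of a comb and \eqref{e:scales},
\begin{equation}\label{e:weight}
\mathbb{P}(p_n=R)\lesssim\delta_{n-1}^{-2}\delta_n^{3/2}\leq\delta_n^{3/2-1/n},\qquad R\in\cE_n,\ n\geq1.
\end{equation}

Let $B$ be a disc of radius $r\in[\delta_{n+1},\delta_n)$, where $n\geq1$, and write $N\coloneqq N_{n+1}$. The disc meets $\lesssim1$ squares $R\in\cE_n$. Consider the $N$-comb in one of them. Only $\lesssim1+rN$ of its defining lines meet $3B$, and each line meets $\lesssim rN^2$ of the $\delta_{n+1}$-squares which meet $B$. So the proportion of the squares of this comb which meet $B$ is
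\[
\lesssim\frac{(1+rN)rN^2}{\delta_n^2N^3}=\delta_n^{-2}(r^2+r/N).
\]
Together with \eqref{e:weight}, this gives
\[
\mu(B)\leq\mathbb{P}(p_{n+1}\cap B\neq\emptyset)\lesssim\delta_n^{-1/2-1/n}(r^2+r/N).
\]
If $r\geq1/N$, then $r<\delta_n$ shows that $\mu(B)\lesssim r^{3/2-1/n}$. If $r<1/N$, then $r\leq\delta_n^n$ by \eqref{e:scales}, while $1/N=\delta_{n+1}^{1/2}\leq r^{1/2}$. In this case $\mu(B)\lesssim\delta_n^{-2}r^{3/2}\leq r^{3/2-2/n}$. Since $n\to\infty$ as $r\to0$, the mass distribution principle gives $\Hd E\geq t$ for every $t<\tfrac32$.
\end{proof}

\subsection{A set with large bi-visible parts}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $B_1,B_2,\ldots$ list the closed discs with rational centre and radius, each disc occurring infinitely often. Define
\begin{equation}\label{e:K}
K\coloneqq Q_0\setminus\bigcup_{n\geq1}(U_{N_n}\setminus B_n).
\end{equation}
The deleted sets are open, so $K$ is compact.

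Fix $\sigma\in[-1,1]$. Build families $\cE_n$ as in Lemma \ref{l:cantor}, using Proposition \ref{p:block} with $N=N_n$ and $\Delta=\delta_{n-1}$, as \eqref{e:scales} permits. The rule is to replace $R\in\cE_{n-1}$ with
\[
\cP_\sigma(R)\ \text{ if }R\subset B_n,\qquad\text{and with}\qquad\cP_*(R)\ \text{ otherwise}.
\]
The resulting set $E$ has $\Hd E\geq\tfrac32$. It suffices to check that $E\subset\vis^2_\sigma(K)$.

Each square of $\cE_n$ is contained in $B_n$ or disjoint from $U_{N_n}$. In both cases it misses $U_{N_n}\setminus B_n$. Thus $E\subset K$.

Now let $z\in E$, and let $w\in\ell_{z,\sigma}\cap Q_0$ with $w\neq z$. Take a rational disc $B$ which contains $z$ in its interior and does not contain $w$. Choose $n$ with $B_n=B$, and so large that every $\delta_{n-1}$-square containing $z$ lies in $B$. The point $z$ belongs to a square of $\cE_n$, whose parent $R\in\cE_{n-1}$ then lies in $B_n$. So $z\in\cup\cP_\sigma(R)$, and Proposition \ref{p:block}(i) gives $w\in U_{N_n}$. As $w\notin B_n$, we see from \eqref{e:K} that $w\notin K$. Therefore $K\cap\ell_{z,\sigma}=\{z\}$.
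\end{proof}

\begin{remark}[Directions in $S^1$]\label{r:circle}
Both parts of Theorem \ref{main} hold for the full circle of directions, as in \cite{OR}. For part (1), apply the theorem to the rotations of $K$ by multiples of a right angle.

For part (2), let $\tau(x,y)\coloneqq(y,x)$. This map preserves $Q_0$ and takes combs to combs. So Proposition \ref{p:block} also holds for $\tau(U_N)$, with lines parallel to $(\sigma,1)$ in place of $(1,\sigma)$. List the discs so that each occurs for infinitely many odd $n$ and for infinitely many even $n$. In \eqref{e:K}, use $\tau(U_{N_n})$ instead of $U_{N_n}$ when $n$ is even.

Every direction is parallel to $(1,\sigma)$ or to $(\sigma,1)$ for some $\sigma\in[-1,1]$. Call $n$ \emph{suitable} if it is odd in the first case, and even in the second. Replace $R\in\cE_{n-1}$ with a comb of type (i) if $n$ is suitable and $R\subset B_n$, and with a comb of type (ii) otherwise. The proof above then applies, with $n$ chosen suitable in its last paragraph.
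\end{remark}

\end{document}
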